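\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\NN}{\operatorname{NN}}
\newcommand{\BNN}{\operatorname{BNN}}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}

\title{Runs and Prototypes in Nearest-Neighbour Representations\\
of Symmetric Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric Boolean function can be computed by a nearest-neighbour rule
with one real prototype for each maximal constant run of Hamming layers.
Kilic, Sima, and Bruck, who found this construction, conjectured that it is
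always optimal. They proved this when the runs have equal length and when
there are at most four runs.

We prove the conjecture up to an absolute constant factor for every
symmetric function. The factor is lost only at the two ends of the cube:
a function represented with $m$ prototypes changes value at most $m-1$ times
outside its first and last $O(m)$ layers. Consequently the conjecture holds
exactly when both end runs have length at least a constant times the number
of runs, whatever the pattern between them. A second argument shows that a
single end run of quadratic length also suffices. The exact conjecture
remains open for the other functions.

It follows that a uniformly random symmetric function of $n$ variables
typically needs $\Theta(n)$ real prototypes, and that requiring its
prototypes to be Boolean costs a factor $\Theta(2^n/n)$. The main tool is a
separation theorem, which extracts a linear number of threshold cuts from an
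arbitrary family of real functions on a finite set.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Label finitely many points of $\mathbb R^n$, the prototypes, with zeros and
ones, and give each vertex of the Boolean cube the label of the prototype
nearest to it. The fewest prototypes that produce a given function $f$ in
this way is its nearest-neighbour complexity $\NN(f)$. If the prototypes must
themselves be vertices of the cube, the minimum is written $\BNN(f)$. Both
measures were investigated by Hajnal, Liu, and Tur\'an \cite{HLT22}, and
subsequent work has related them to circuit classes and min-plus threshold
functions \cite{DPR25}.

Symmetric functions are the basic test case for these measures. The Hamming
layers of such a function fall into maximal constant runs, and we write
$I(f)$ for the number of runs. Hajnal, Liu, and Tur\'an showed that $n+1$
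real prototypes always suffice and that parity needs this many. Their lower
bound passes through sign-representing polynomials, for which see Basu,
Bhatnagar, Gopalan, and Lipton \cite{BBGL08}. Kilic, Sima, and Bruck
\cite{KSB23} improved the upper bound to $\NN(f)\leq I(f)$ and conjectured
that
\[
 \NN(f)=I(f)\qquad\text{for every symmetric }f.
\]
They established equality when all runs have the same length, and when
$I(f)\leq4$. For runs of arbitrary lengths, we know of no earlier lower bound
that grows with $I(f)$.

The Boolean side is much better understood. Anthony \cite{Anthony26}
determined $\BNN(f)$ for every symmetric $f$ up to an additive $o(2^n)$, and
showed that it is asymptotic to $(11/20)2^n$ for a uniformly random symmetric
function. His comparison with real prototypes could use only the upper bound
on $\NN$. He lists the conjecture above, and its consequence for random
symmetric functions, among his open problems \cite[Section~9]{Anthony26}.

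We determine the order of $\NN(f)$ for all symmetric functions. There is an
absolute constant $C$ such that
\[
 \frac{I(f)}{2C+1}\leq\NN(f)\leq I(f).
\]
This follows from a statement with no constant factor in the count
(Theorem~\ref{thm:interior}): if $f$ is represented with $m$ prototypes, then
$f$ changes value at most $m-1$ times between layers $Cm$ and $n-Cm$. Hence
$\NN(f)=I(f)$ whenever the first and last runs each contain at least $CI(f)$
layers, and $\NN(f)\geq(1-2C/\ell)I(f)$ whenever every run contains at least
$\ell$ layers. A separate argument gives $\NN(f)=I(f)$ when just one of the
end runs contains at least $(I(f)-2)^2$ layers. We do not prove the
conjecture in full, and the value of $C$ given by our proof is very large.

For a uniformly random symmetric function we obtain $\NN(F)=\Theta(n)$ with
probability tending to one. Thus Anthony's lower bound on the ratio
$\BNN(F)/\NN(F)$ has the correct order. Among symmetric functions with a
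prescribed number $I$ of runs, almost all satisfy the conjecture
asymptotically if $I=o(n)$, and exactly if $I=o(\sqrt n)$.

The obvious approach is to follow a maximal chain in the cube and count the
prototypes met along it. This fails because a prototype may be nearest at
many separated points of the chain. We instead let some coordinates depend on
the prototype under consideration. From each of certain blocks of
coordinates, a prototype selects the one that suits it best after prices have
been subtracted. All selections have the same Hamming weight, so the value of
a symmetric function is unaffected. With suitable blocks and prices, a
prototype that loses its place at a change of value never regains it. The
main work is to show that a linear number of two-element blocks is enough
(Theorem~\ref{thm:separation}).

Several ingredients have precedents. The periodic lower bound of
\cite{KSB23} also exploits a prototype that is extreme on a block of
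coordinates. Maximising after the subtraction of a linear function is
familiar from Bang's plank theorem and its relatives for affine partitions;
see \cite{AK12}. In the proof of Theorem~\ref{thm:separation}, the device of
splitting a set along a sparse shell and duplicating the shell comes from the
multi-embeddings of Bartal and Mendel \cite{BM04}.

Section~\ref{sec:definitions} fixes notation, and
Section~\ref{sec:one-end} treats functions with one long end run.
Section~\ref{sec:separation} proves the separation theorem, from which
Section~\ref{sec:linear} derives the general lower bound. Random functions
are considered in Section~\ref{sec:random}, and the remaining questions in
Section~\ref{sec:open}.

\section{Definitions, notation, and affine representations}
\label{sec:definitions}

We identify points of $\cube$ with subsets of $[n]=\{1,\ldots,n\}$. A
nearest-neighbour representation of $f:\cube\to\{0,1\}$ is a finite non-empty
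set of points of $\mathbb R^n$, each labelled $0$ or $1$, such that for every
$x\in\cube$ all the points at minimum Euclidean distance from $x$ have label
$f(x)$. The least size of such a set is $\NN(f)$.

Let $f$ be symmetric, with value $\xi_k$ on the layer of points of Hamming
weight $k$. A \emph{transition} is an index $t\in[n]$ with
$\xi_{t-1}\ne\xi_t$. A \emph{run} is a maximal interval of layers on which $f$
is constant, and its \emph{length} is its number of layers. The number $I(f)$
of runs exceeds the number of transitions by one. We use one result from the
earlier literature in our bounds on $\NN$.

\begin{theorem}[Kilic, Sima, and Bruck \cite{KSB23}]\label{thm:upper}
Every symmetric Boolean function satisfies $\NN(f)\leq I(f)$.
\end{theorem}

Our lower bounds hold in a slightly more general model. An \emph{affine
representation} of $f$, of size $m$, consists of a set $V$ of $m$ elements,
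each labelled $0$ or $1$, and functions
\[
 L_a(X)=\beta_a+\sum_{i\in X}w_i(a)\qquad(a\in V,\ X\subseteq[n]),
\]
with real coefficients, satisfying the following condition. Call $a$ a
\emph{winner} at $X$ if $L_a(X)\geq L_b(X)$ for every $b\in V$. Then every
winner at $X$ must have label $f(X)$.

Minimising $\lVert x-p\rVert_2^2$ over prototypes $p$ is the same as
maximising $2\langle p,x\rangle-\lVert p\rVert_2^2$. A nearest-neighbour
representation therefore gives an affine representation of the same size, and
we continue to call the elements of $V$ prototypes. Up to signs and the
treatment of ties, affine representations are the min-plus polynomial
threshold functions of \cite{HP15,DPR25}. Complementing all coordinates
preserves the size of a representation and reverses the sequence
$\xi_0,\ldots,\xi_n$.

\begin{example}[Repeated winners]\label{ex:folded}
Let $n=2q$ and $\nu(x)=x_1+\cdots+x_q-x_{q+1}-\cdots-x_{2q}$. For each integer
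$a$ with $|a|\leq q$, put $L_a(x)=2a\nu(x)-a^2$ and give $a$ the label
$a\bmod2$. The unique winner at $x$ is $\nu(x)$, so this represents parity
with $n+1$ prototypes. Yet a maximal chain that takes coordinates alternately
from the two halves meets only two winners.
\end{example}

\section{Functions with one long end run}
\label{sec:one-end}

We first present the selection argument in its simplest form. It loses no
transitions near the bottom of the cube, but uses up quadratically many
layers at the top.

\begin{theorem}[One-sided bound]\label{thm:one-end}
If a symmetric function $f$ has an affine representation of size $m\geq2$,
then at most $m-1$ of its transitions $t$ satisfy $t\leq n-m(m-2)$.
\end{theorem}

\begin{proof}
Suppose that $t_1<\cdots<t_m\leq n-m(m-2)$ are transitions, and put $t_0=0$.
We construct disjoint non-empty blocks $B_1,\ldots,B_{t_m}\subseteq[n]$ in
order, with a real price $p_i$ for each coordinate $i$ in a block. Write
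$p(X)=\sum_{i\in X}p_i$. Once $k$ blocks have been chosen, let $R_k$ be the
set of coordinates in none of them, and define
\[
 S_k(a)=\beta_a+\sum_{l=1}^k\max_{i\in B_l}\bigl(w_i(a)-p_i\bigr).
\]
This is the maximum of $L_a(X)-p(X)$ over sets $X$ consisting of one
coordinate from each of the $k$ blocks. Choose $c_k\in V$ maximising $S_k$. If
$X$ attains the maximum for $c_k$, then every $a\in V$ satisfies
\[
 L_a(X)-p(X)\leq S_k(a)\leq S_k(c_k)=L_{c_k}(X)-p(X).
\]
Thus $c_k$ is a winner at $X$, and has label $\xi_k$.

Let $k<t_m$. Call $a$ a \emph{rival} at stage $k$ if $w_i(a)>w_i(c_k)$ for
some $i\in R_k$. If $k\in\{t_0,\ldots,t_{m-1}\}$ and there is a rival, form
$B_{k+1}$ by choosing one such $i$ for each rival. In all other cases, let
$B_{k+1}$ be any one-element subset of $R_k$. Set $p_i=w_i(c_k)$ for
$i\in B_{k+1}$. At most $m$ blocks have more than one element, and none has
more than $m-1$. The first $k$ blocks therefore contain at most
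$k+m(m-2)<n$ coordinates, so $R_k$ is non-empty and the construction can be
completed.

Two of the $m+1$ prototypes $c_{t_0},\ldots,c_{t_m}$ coincide, say
$c_k=c_t=c$ with $k<t$ and $k,t\in\{t_0,\ldots,t_m\}$. For each $l\leq t$
other than $k+1$, choose a coordinate of $B_l$ maximising $w_i(c)-p_i$, and let
$X$ be the set of these $t-1$ coordinates. The omitted block contributes zero
to $S_t(c)$, so $L_c(X)-p(X)=S_t(c)$. We show that $c$ is a winner at $X$.

If $a$ is a rival at stage $k$, the omitted block contributes a positive
amount to $S_t(a)$. Hence
\[
 L_a(X)-p(X)<S_t(a)\leq S_t(c)=L_c(X)-p(X).
\]
If $a$ is not a rival at stage $k$, then $w_i(a)\leq w_i(c)$ for all
$i\in R_k$. The set $X\setminus R_k$ attains $S_k(c)$, so $c$ is a winner
there. Adding the coordinates of $X\cap R_k$ preserves the inequality
$L_a\leq L_c$.

Thus $c$ is a winner at $X$ and has label $\xi_{t-1}$. Since $c=c_t$, it also
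has label $\xi_t$. This is impossible, because $t$ is a transition.
\end{proof}

\begin{corollary}\label{cor:one-end}
Let $f$ be symmetric, with $I=I(f)$ runs.
\begin{enumerate}
 \item If the first or the last run has length at least $(I-2)^2$, then
 $\NN(f)=I$.
 \item If some run has length at least $(I-2)^2$, and in particular if
 $n\geq I^3$, then $\NN(f)\geq(I+1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The cases $I\leq2$ are immediate. Let $I\geq3$ and $m=\NN(f)$, so that
$m\geq2$, and suppose that the $r$th run has length at least $(I-2)^2$. Each
of the first $r-1$ transitions is then at most
\[
 n+1-(I-2)^2=n-(I-1)(I-3).
\]
If $m\leq r-1$, then $m(m-2)\leq(I-1)(I-3)$, and these transitions contradict
Theorem~\ref{thm:one-end}. Hence $m\geq r$. Reversing the layers gives
$m\geq I-r+1$. Both parts follow, the first with Theorem~\ref{thm:upper}.
\end{proof}

\section{Separation by threshold cuts}
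\label{sec:separation}

The preceding proof gives each prototype its own block, which may contain a
coordinate for every other prototype. We now show how all the prototypes can
share a linear number of two-element blocks. No Boolean function is involved
in this section.

Let $V$ be a set of $m$ elements and let $w_1,\ldots,w_n:V\to\mathbb R$ be
arbitrary functions. For $R\subseteq[n]$ and $a,b\in V$, define
\[
 \rho_R(a,b)=\max_{i,j\in R}
 \Bigl\{\bigl(w_i(b)-w_i(a)\bigr)-\bigl(w_j(b)-w_j(a)\bigr)\Bigr\},
\]
with $\rho_\varnothing=0$. This quantity is non-negative and symmetric in $a$
and $b$, and it cannot increase when coordinates are removed from $R$. The
\emph{diameter} of $Z\subseteq V$ with respect to $R$ is the maximum of
$\rho_R(a,b)$ over $a,b\in Z$.

A \emph{cut} is a triple $(i,j,\theta)$, where $i$ and $j$ are distinct
coordinates and $\theta\in\mathbb R$. Writing $u=w_i-w_j$, its \emph{gain} on
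the ordered pair $(a,b)$ is
\[
 g(a,b)=
 \begin{cases}
  |u(b)-\theta|,&\text{if exactly one of $u(a)$ and $u(b)$ exceeds $\theta$},\\
  0,&\text{otherwise}.
 \end{cases}
\]
For a family of cuts, let $G(a,b)$ be the sum of their gains on $(a,b)$.

\begin{theorem}[Separation theorem]\label{thm:separation}
There is an absolute integer constant $C$ with the following property. For
all $w_1,\ldots,w_n:V\to\mathbb R$ with $|V|=m$, there is a family of at most
$Cm$ cuts, on pairwise disjoint pairs of coordinates, such that
\[
 G(a,b)\geq\rho_R(a,b)\qquad\text{for all }a,b\in V,
\]
where $R$ is the set of coordinates used by none of the cuts.
\end{theorem}

\begin{remark}
The linear order cannot be improved. In Example~\ref{ex:folded}, fewer than
$q/2$ cuts leave coordinates from both halves in $R$, so
$\rho_R(a,a+1)>0$ for all $2q$ consecutive pairs. Each cut has positive gain
on at most one of the pairs $(a,a+1)$.
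\end{remark}

The proof maintains a collection of overlapping subsets of $V$, containing
between them all the pairs not yet separated. Each new cut is charged to the
elements lying well above it. A cut with many such elements is cheap for each
of them, but may have only a small gain. Once an element has been charged for
enough cuts of similar size, their combined gain lets us split off a small
set around it.

We use the following parameters. For each integer $s\geq0$, called a
\emph{scale}, put
\[
 \lambda_s=\left(\frac32\right)^s,\qquad
 \gamma_s=\frac1{4(s+2)^3},\qquad
 K_s=\left\lceil K\sqrt{\lambda_s}\right\rceil,\qquad
 M_s=\frac{\gamma_s^2K_s}8.
\]
The absolute constant $K\geq1$ is chosen so that, for every $s$,
\begin{equation}\label{eq:parameters}
 M_s\geq4\lambda_s^{1/4}
 \qquad\text{and}\qquad
 (K_s\lambda_s+1)^2\,\e^{-M_s}\leq\frac12.
\end{equation}
Such a choice exists. Indeed, $\lambda_s^{1/4}/(s+2)^6$ is bounded away from
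zero, so $M_s\geq cK\lambda_s^{1/4}$ for an absolute $c>0$, whereas
$\ln(K_s\lambda_s+1)=O(\ln K+s+1)$.

\subsection{Ramps}

The first lemma locates a range of levels from which to draw a threshold.

\begin{lemma}\label{lem:ramp}
Let $Z\subseteq V$ have diameter $d>0$ with respect to $R$. There are distinct
$i,j\in R$, a scale $s$, and real numbers $\alpha$ and $\eta>0$ with the
following properties. Put $u=w_i-w_j$, and define $r:V\to[0,1]$ by
\[
 r(v)=\min\left\{1,\max\left\{0,\frac{u(v)-\alpha}{\eta}\right\}\right\}
 \quad(v\in Z),
 \qquad r(v)=0\quad(v\notin Z).
\]
Then:
\begin{enumerate}
 \item $|Z|>\frac43\lambda_s$;
 \item $r$ is non-zero at no more than $\lambda_s$ elements, and equals $1$
 at no fewer than $\lambda_s/24$ elements;
 \item $\eta\geq d/(4\lambda_s^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i,j\in R$ with $\max_Zu-\min_Zu=d$, and let $\mu$ be a median of $u$
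on $Z$. Interchanging $i$ and $j$ if necessary, we may assume that
$\delta=\max_Zu-\mu\geq d/2$. For $p\geq0$, let
\[
 E_p=\{v\in Z:u(v)\geq\mu+2^{-p}\delta\}.
\]
These sets increase with $p$ and satisfy $1\leq|E_p|\leq|Z|/2$. Let $p$ be the
least index with $|E_{p+1}|<16|E_p|$, so that $|E_p|\geq16^p$. Choose $s\geq0$
with $\frac23\lambda_s<|E_{p+1}|\leq\lambda_s$, and put $\eta=2^{-p-1}\delta$
and $\alpha=\mu+\eta$.

Part 1 follows from $|Z|\geq2|E_{p+1}|$. The function $r$ vanishes outside
$E_{p+1}$ and equals $1$ on $E_p$, where
$|E_p|>|E_{p+1}|/16>\lambda_s/24$. This is Part 2. Finally,
$16^p\leq\lambda_s$ gives $2^{-p}\geq\lambda_s^{-1/4}$, and hence Part 3.
\end{proof}

We call $r$ a \emph{ramp} of scale $s$ on $Z$. Given $\tau\in(0,1)$, we
associate with it the cut $(i,j,\alpha+\tau\eta)$ and the \emph{normalised
gain}
\[
 \hat g(a,b)=
 \begin{cases}
  |r(b)-\tau|,&\text{if $\tau$ lies strictly between $r(a)$ and $r(b)$},\\
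  0,&\text{otherwise}.
 \end{cases}
\]
For $a,b\in Z$, the gain of this cut satisfies
\begin{equation}\label{eq:gain}
 g(a,b)\geq\eta\,\hat g(a,b).
\end{equation}
To see this, suppose that $\tau$ lies strictly between $r(a)$ and $r(b)$. Then
$u(a)$ and $u(b)$ lie strictly on opposite sides of $\alpha+\tau\eta$, and
truncating $(u(b)-\alpha)/\eta$ to $[0,1]$ does not increase its distance from
$\tau$.

\subsection{Lists of ramps}

Consider a list $(r_1,\tau_1),\ldots,(r_{K_s},\tau_{K_s})$, in which each
$r_k:V\to[0,1]$ is non-zero at no more than $\lambda_s$ elements. Put
$U=\sum_kr_k$, and let $\hat g_k$ be the normalised gain defined by
$(r_k,\tau_k)$. The list is \emph{good} if, for all $a,b\in V$,
\[
 |U(a)-U(b)|\geq\gamma_sK_s
 \quad\Longrightarrow\quad
 \sum_{k=1}^{K_s}\hat g_k(a,b)\geq M_s.
\]
Otherwise it is \emph{bad}. The next lemma shows that random thresholds
usually give a good list, however large $V$ may be.

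\begin{lemma}\label{lem:good}
Suppose that the list is generated in order, that $r_k$ may depend on
everything before it, and that $\tau_k$ is uniform on $(0,1)$ conditionally on
$r_k$ and everything before it. Then the list is bad with probability at most
$1/2$.
\end{lemma}

\begin{proof}
We first reduce the number of pairs to be considered. Number the elements of
$V$ as $1,2,\ldots$ in the order in which they first receive a non-zero value,
breaking ties by a fixed rule. At most $K_s\lambda_s$ numbers are used. For
$0\leq l\leq K_s\lambda_s$, put $z_k^l=r_k(v)$ if the number $l$ has been
given to $v$ on the basis of $r_1,\ldots,r_k$, and put $z_k^l=0$ otherwise.
The value $z_k^l$ is determined before $\tau_k$ is drawn. For every $v\in V$,
the sequence $(r_k(v))_k$ equals one of the sequences $(z_k^l)_k$, with $l=0$
if $v$ is never numbered.

Fix $l$ and $l'$. Let $d_k=|z_k^l-z_k^{l'}|$, and let $y_k$ be the normalised
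gain computed from $\tau_k$ and the ordered pair of values
$(z_k^l,z_k^{l'})$. Then $0\leq y_k\leq1$. Conditionally on everything before
$\tau_k$, the mean of $y_k$ is $d_k^2/2$. Since $\e^{-y}\leq1-y/2$ on
$[0,1]$, the conditional mean of $\e^{-y_k}$ is at most $\e^{-d_k^2/4}$.
Conditioning successively gives
\[
 \E\exp\left(\frac14\sum_kd_k^2-\sum_ky_k\right)\leq1.
\]
If $\sum_kd_k\geq\gamma_sK_s$, then the Cauchy--Schwarz inequality gives
$\sum_kd_k^2\geq\gamma_s^2K_s=8M_s$. By Markov's inequality,
\[
 \Pr\left(\sum_kd_k\geq\gamma_sK_s\ \text{ and }\ \sum_ky_k<M_s\right)
 \leq\e^{-M_s}.
\]
A bad list produces this event for one of at most $(K_s\lambda_s+1)^2$ pairs
$(l,l')$. The result follows from \eqref{eq:parameters}.
\end{proof}

The sum $U$ also provides a place at which to split, with little overlap.

\begin{lemma}\label{lem:shell}
Let $U$ be as above, and let $v\in Z\subseteq V$ satisfy $U(v)=K_s$. There are
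sets $A\subseteq B\subseteq Z$, with $v\in A$, such that
\[
 |B|\leq\tfrac43\lambda_s,\qquad
 |B|\leq\exp\bigl((s+2)^{-2}\bigr)|A|,
\]
and $U(a)-U(b)\geq\gamma_sK_s$ whenever $a\in A$ and $b\in Z\setminus B$.
\end{lemma}

\begin{proof}
Put $Q=(s+2)^3$, so that $Q\gamma_s=1/4$. For $0\leq q\leq Q$, let
\[
 Z_q=\{a\in Z:U(a)\geq(1-q\gamma_s)K_s\}.
\]
These sets increase with $q$ and contain $v$. Since
$\sum_aU(a)\leq K_s\lambda_s$, we have
$|Z_Q|\leq\frac43\lambda_s\leq\e^{s+1}$. Hence some $q<Q$ satisfies
\[
 \frac{|Z_{q+1}|}{|Z_q|}\leq\e^{(s+1)/Q}\leq\exp\bigl((s+2)^{-2}\bigr).
\]
Take $A=Z_q$ and $B=Z_{q+1}$.
\end{proof}

\subsection{Selecting the cuts}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
We describe a random process. Its state consists of the cuts chosen so far,
the set $R$ of unused coordinates, and a collection of disjoint sets of
\emph{tokens}, called \emph{pieces}. Each token is a copy of an element of
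$V$. No piece contains two copies of the same element, so each piece may also
be regarded as a subset of $V$. For every scale $s$, each token carries a
list, its \emph{$s$-list}. Initially $R=[n]$, there is one piece containing a
copy of every element, and all lists are empty.

While some piece has positive diameter with respect to $R$, perform the
following two operations. All choices other than that of $\tau$ are made by
fixed rules.
\begin{enumerate}
 \item Take such a piece and a ramp $r$ on it from Lemma~\ref{lem:ramp}, of
 scale $s$ say. Draw $\tau$ uniformly from $(0,1)$, record the associated
 cut, and remove its two coordinates from $R$. Append $(r,\tau)$ to the
 $s$-list of every token of this piece at which $r=1$.
 \item Consider in turn each token $v$ whose $s$-list now has $K_s$ entries,
 and let $Z$ be the piece currently containing $v$. If the list is good and
 $|Z|>\frac43\lambda_s$, apply Lemma~\ref{lem:shell} and \emph{split} $Z$ into
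 two pieces. One is $Z\setminus A$. The other consists of the tokens of $A$
 together with new copies, having empty lists, of the elements of
 $B\setminus A$. Whether or not there is a split, empty the $s$-list of $v$.
\end{enumerate}
Lemma~\ref{lem:shell} applies in the second operation because every ramp in
the list equals $1$ at $v$. The process stops after at most $n/2$ cuts.
Tokens are never destroyed, and the piece containing a given token can only
shrink as a subset of $V$.

\medskip\noindent
\emph{Claim 1.} When the process stops, $G(a,b)\geq\rho_R(a,b)$ for all
$a,b\in V$.

If $a$ and $b$ lie together in a final piece, then $\rho_R(a,b)=0$. Otherwise
there was a split of some piece $Z$ in which one of them lay in $A$ and the
other in $Z\setminus B$. For the good list that caused this split,
$|U(a)-U(b)|\geq\gamma_sK_s$, and so $\sum_k\hat g_k(a,b)\geq M_s$.

Each ramp in that list was built on a piece containing $Z$, and therefore
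containing both $a$ and $b$. The diameter of that piece at the time was at
least the final value of $\rho_R(a,b)$, because $R$ only decreases. Part 3 of
Lemma~\ref{lem:ramp}, together with \eqref{eq:gain} and
\eqref{eq:parameters}, gives
\[
 G(a,b)\geq\frac{\rho_R(a,b)}{4\lambda_s^{1/4}}\sum_k\hat g_k(a,b)
 \geq\rho_R(a,b).
\]
This proves Claim 1.

\medskip\noindent
\emph{Claim 2.} There are never more than $2m$ tokens.

Define the non-decreasing function
\[
 \phi(x)=\exp\Biggl(\ \sum_{s:\,\frac43\lambda_s<x}(s+2)^{-2}\Biggr).
\]
We have $1\leq\phi(x)\leq\exp(\pi^2/6-1)<2$. In a split at scale $s$, the sizes
satisfy $|B|\leq\frac43\lambda_s<|Z|$. Consequently,
\[
 |B|\,\phi(|B|)
 \leq|A|\exp\bigl((s+2)^{-2}\bigr)\phi(|B|)
 \leq|A|\,\phi(|Z|).
\]
Also $|Z\setminus A|\,\phi(|Z\setminus A|)\leq|Z\setminus A|\,\phi(|Z|)$. The
sum of $|Z|\phi(|Z|)$ over all pieces therefore never increases. It starts
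below $2m$ and is always at least the number of tokens, which proves Claim 2.

\medskip\noindent
\emph{Claim 3.} The expected number of cuts is at most
$96m\sum_{s\geq0}K_s/\lambda_s$.

Fix $s$. Say that an $s$-list is \emph{opened} when it receives an entry while
empty, and that this opening \emph{fails} if the list goes on to reach $K_s$
entries and is then bad. Let $N_s$ be the total number of openings and $F_s$
the number that fail. Both are bounded random variables.

After a token completes a good $s$-list, it lies in a piece of size at most
$\frac43\lambda_s$. By Part 1 of Lemma~\ref{lem:ramp}, it receives no further
ramp of scale $s$. An opening that is never completed is likewise the last
one for its token at this scale. Each token therefore has at most one opening
that does not fail, and Claim 2 gives
\[
 N_s\leq2m+F_s.
\]

At each step, the ramp and the set of lists receiving it are determined
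before $\tau$ is drawn. Order the openings by time, breaking ties by a fixed
rule. Given that the $l$th opening occurs, and given the history before its
first value of $\tau$, its entries satisfy the hypothesis of
Lemma~\ref{lem:good}. Here a list that is never completed is padded with zero
functions and fresh uniform variables. The $l$th opening thus fails with
conditional probability at most $1/2$. Summing over $l$ gives
$\E F_s\leq\frac12\E N_s$, and hence $\E N_s\leq4m$.

In total, at most $K_sN_s$ entries are made in $s$-lists. By Part 2 of
Lemma~\ref{lem:ramp}, each cut of scale $s$ makes at least $\lambda_s/24$ of
them. The expected number of cuts of scale $s$ is therefore at most
$96mK_s/\lambda_s$. This proves Claim 3.

\medskip
The series converges, since $K_s/\lambda_s\leq(K+1)\lambda_s^{-1/2}$. Let $C$
be any integer at least $96\sum_sK_s/\lambda_s$. Some outcome of the process
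has at most $Cm$ cuts, and Claim 1 shows that it has the required property.
\end{proof}

\section{The linear lower bound}
\label{sec:linear}

From now on, $C$ is the constant of Theorem~\ref{thm:separation}. The gains
in that theorem measure how far a prototype leads its competitors when it
makes its own selection from the blocks. A competitor that overcomes this
lead in one step must be favoured by every remaining coordinate.

\begin{theorem}[Interior transitions]\label{thm:interior}
If a symmetric function $f$ has an affine representation of size $m$, then at
most $m-1$ of its transitions $t$ satisfy
\[
 Cm<t\leq n-Cm.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:separation} to the coefficient functions
$w_1,\ldots,w_n$ of the representation. Let the cuts be $(i_l,j_l,\theta_l)$
for $1\leq l\leq h$, where $h\leq Cm$, and let $R$ be the set of $n-2h$ unused
coordinates. For $X\subseteq R$ and $a\in V$, define
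\[
 \Lambda_a(X)=L_a(X)+\sum_{l=1}^h
 \max\bigl\{w_{i_l}(a)-\theta_l,\ w_{j_l}(a)\bigr\}.
\]
Let $Y_a$ be the $h$-element set that contains $i_l$ if
$w_{i_l}(a)-w_{j_l}(a)>\theta_l$, and contains $j_l$ otherwise. Let $\Theta_a$
be the sum of $\theta_l$ over those $l$ for which $i_l\in Y_a$.

Suppose that $b$ is made to use the selection of $a$ from the $l$th pair. Its
term in the displayed sum is unchanged if the two selections agree. If they
differ, the term falls by $|w_{i_l}(b)-w_{j_l}(b)-\theta_l|$. In both cases
the loss is the gain of the $l$th cut on $(a,b)$. Hence
\begin{equation}\label{eq:selection}
 L_b(X\cup Y_a)=\Lambda_b(X)+\Theta_a-G(a,b)
 \qquad(a,b\in V,\ X\subseteq R),
\end{equation}
where $G(a,a)=0$ and $G(a,b)\geq0$.

Take a maximal chain
$\varnothing=X_0\subset X_1\subset\cdots\subset X_{n-2h}=R$, and for each $k$
choose $a_k$ maximising $\Lambda_a(X_k)$. By \eqref{eq:selection}, $a_k$ is a
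winner at $X_k\cup Y_{a_k}$. It therefore has label $\xi_{k+h}$.

Now let $t$ be a transition with $h<t\leq n-h$, and put $k=t-h$ and
$a=a_{k-1}$. The point $X_k\cup Y_a$ has weight $t$, whereas $a$ has label
$\xi_{t-1}\ne\xi_t$. Thus $a$ is not a winner at this point. By
\eqref{eq:selection} and the choice of the cuts, some $b\in V$ satisfies
\[
 \Lambda_b(X_k)-\Lambda_a(X_k)>G(a,b)\geq\rho_R(a,b)\geq0.
\]
On the other hand, $\Lambda_b(X_{k-1})\leq\Lambda_a(X_{k-1})$. If $i$ is the
coordinate in $X_k\setminus X_{k-1}$, subtraction gives
\[
 w_i(b)-w_i(a)>\rho_R(a,b).
\]
The definition of $\rho_R$ now implies that $w_j(b)-w_j(a)>0$ for every
$j\in R$. Hence $\Lambda_b(X_l)>\Lambda_a(X_l)$ for all $l\geq k$, and so
$a_l\ne a$ for all $l\geq k$.

It follows that the prototypes $a_{t-h-1}$, as $t$ ranges over the transitions
with $h<t\leq n-h$, are distinct from each other and from $a_{n-2h}$. There
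are therefore at most $m-1$ such transitions. Since $h\leq Cm$, the theorem
follows.
\end{proof}

\begin{corollary}[Order of the complexity]\label{cor:order}
Every symmetric Boolean function satisfies
\[
 \frac{I(f)}{2C+1}\leq\NN(f)\leq I(f).
\]
\end{corollary}

\begin{proof}
Put $m=\NN(f)$. At most $2Cm$ transitions lie outside the range of
Theorem~\ref{thm:interior}, so $I(f)-1\leq m-1+2Cm$. The upper bound is
Theorem~\ref{thm:upper}.
\end{proof}

The possible deficit is controlled by the behaviour of $f$ near the two ends.

\begin{corollary}[Sparse ends]\label{cor:ends}
Let $f$ be symmetric, with $I=I(f)$ runs, and let $\varepsilon(f)$ be the
number of transitions $t$ with $t\leq CI$ or $t>n-CI$. Then
\[
 I-\varepsilon(f)\leq\NN(f)\leq I.
\]
In particular:
\begin{enumerate}
 \item if the first and last runs both have length greater than $CI$, then
 $\NN(f)=I$;
 \item if every run has length at least $\ell$, then
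 $\NN(f)\geq(1-2C/\ell)I$.
\end{enumerate}
Part 1 remains true when the two lengths are at least $CI$.
\end{corollary}

\begin{proof}
Put $m=\NN(f)\leq I$. Every transition not counted by $\varepsilon(f)$ lies in
the range of Theorem~\ref{thm:interior}, so $I-1-\varepsilon(f)\leq m-1$. In
Part 1 we have $\varepsilon(f)=0$. In Part 2, each end contributes at most
$CI/\ell$ transitions to $\varepsilon(f)$. For the final assertion, if
$m\leq I-1$ then both end runs have length greater than $Cm$. All $I-1\geq m$
transitions then lie in the range of Theorem~\ref{thm:interior}, a
contradiction.
\end{proof}

\section{Real complexity of a random symmetric function}
\label{sec:random}

We first use the model of \cite[Section~8]{Anthony26}, in which each
$t\in[n]$ is a transition independently with a fixed probability $\theta$.
With a uniformly random value of $\xi_0$, the choice $\theta=1/2$ gives the
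uniform distribution on symmetric functions.

\begin{theorem}[Typical real complexity]\label{thm:random}
Fix $0<\theta\leq1$, and let $F$ be generated in this way. With probability
tending to one as $n\to\infty$,
\[
 \left(\frac{\theta}{1+2C\theta}-o(1)\right)n
 \leq\NN(F)\leq(\theta+o(1))n.
\]
For a uniformly random symmetric function, with probability tending to one,
\[
 \NN(F)=\Theta(n)
 \qquad\text{and}\qquad
 \frac{\BNN(F)}{\NN(F)}=\Theta\!\left(\frac{2^n}{n}\right).
\]
\end{theorem}

\begin{proof}
By Kolmogorov's maximal inequality, with probability tending to one the
number of transitions in every interval $J\subseteq[n]$ differs from
$\theta|J|$ by at most $n^{2/3}$. On this event, Theorem~\ref{thm:upper} gives
the upper bound. With $m=\NN(F)$, Theorem~\ref{thm:interior} gives
\[
 m\geq\theta(n-2Cm)-n^{2/3},
\]
which rearranges to the lower bound. For the ratio, we use Anthony's theorem
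that $\BNN(F)/2^n$ converges in probability to $11/20$ in the uniform
symmetric model \cite[Theorem~8.5]{Anthony26}.
\end{proof}

The ratio of the two bounds in Theorem~\ref{thm:random} tends to one as
$\theta\to0$. Prescribing the number of runs gives a more precise statement.

\begin{corollary}\label{cor:prescribed}
Let $F$ be uniformly distributed among the symmetric functions of $n$
variables with exactly $I=I(n)$ runs. If $I=o(n)$, then $\NN(F)/I$ converges
in probability to $1$. If $I=o(\sqrt n)$, then $\NN(F)=I$ with probability
tending to one.
\end{corollary}

\begin{proof}
The transitions form a uniformly random $(I-1)$-subset of $[n]$, so
$\E\,\varepsilon(F)\leq2CI(I-1)/n$. Both assertions follow from Markov's
inequality and Corollary~\ref{cor:ends}.
\end{proof}

\section{Open problems}
\label{sec:open}

\paragraph{The exact conjecture.}
Whether $\NN(f)=I(f)$ for every symmetric $f$ is not settled here. In a
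counterexample, both end runs would be shorter than $(I(f)-2)^2$, and at least
one would be shorter than $CI(f)$. Both of our arguments set coordinates
aside, and so give up layers at the ends of the cube. A complete proof along
these lines would have to find a further prototype for each transition lost
in this way. It is already of interest to decide the conjecture when $n$ is
sufficiently large in terms of $I(f)$. In that range,
Corollary~\ref{cor:one-end} leaves a factor of two.

\paragraph{The typical constant.}
Theorem~\ref{thm:random} gives the order of $\NN(F)$ in the uniform symmetric
model, but not the value $(1/2+o(1))n$ asked for in \cite{Anthony26}. A better
constant in Theorem~\ref{thm:separation} would improve our lower bound. It
could not by itself reach $1/2$, since Example~\ref{ex:folded} shows that
linearly many cuts can be necessary.

\paragraph{Sparse sign-representations.}
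A representation with $m$ prototypes yields a polynomial with $m$ terms that
sign-represents the function on $\{1,2\}^n$ \cite{HLT22}, and parity requires
$n+1$ terms \cite{BBGL08}. Our proofs use the fact that a single largest term
decides the label. We do not know whether every symmetric function requires
$\Omega(I(f))$ terms in this more general model.

\end{document}
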